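\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{mathrsfs,amssymb}

\newcommand{\scrA}{\mathscr{A}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrR}{\mathscr{R}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\presar}{\langle \scrA \mid \scrR \rangle}
\newcommand{\presas}{\langle \scrA \mid \scrS \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp Small Overlap Conditions]{Sharp Small Overlap Conditions for Isomorphism, Cancellativity and Embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which small overlap conditions suffice to decide isomorphism,
cancellativity and embeddability in a group. Isomorphism between a $C(i)$
monoid and a $C(j)$ monoid is decidable exactly when $i,j \geq 1$ and
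$i+j \geq 4$; for $i,j \geq 2$ the problem is polynomial-time equivalent to
graph isomorphism. Whether an arbitrary finitely presented semigroup admits a
$C(m)$ presentation is decidable for $m \geq 3$, but not for $m=2$.
Kambites' criterion for left cancellativity of $C(4)$ monoids is shown to hold
under $C(3)$, and even under a one-sided condition too weak to make the word
problem solvable. Every cancellative $C(3)$ monoid embeds in a torsion-free
$C(4)$--$T(4)$ group, and every cancellative $C(4)$ monoid embeds in a
hyperbolic group. For $C(2)$ presentations, cancellativity and embeddability
in a group are both undecidable.
\end{abstract}

\maketitle

\section{Introduction}

The small overlap conditions $C(m)$ restrict the extent to which the words in
a monoid presentation can share factors. Remmers \cite{Remmers71,Remmers80}
introduced them as a counterpart of small cancellation theory for groups
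\cite{Lyndon77}, and proved that $C(3)$ gives a solvable word problem.
Under $C(4)$ the word problem can be solved in linear time, and normal forms
can be computed efficiently \cite{K1,K2,Mitchell}.

Kambites \cite{K} asked which abstract properties of a monoid can be read from
a small overlap presentation. He solved the isomorphism problem for pairs of
$C(2)$ presentations \cite[Theorem~3.8]{K}, and showed that a $C(4)$ monoid is
left cancellative precisely when distinct, equivalent relation words never
begin with the same letter \cite[Theorem~4.2]{K}. The closest result to the
second theorem is due to Guba \cite{Guba94}, following Kashintsev
\cite{Kashintsev92}. It says that a $C(3)$ presentation \textit{without
repeated relation words}, in which the sides of each relation differ in both
their first and their last letters, defines a monoid embeddable in a group
(see also \cite{Weiss09}). The classical theorem of Adian \cite{Adian66}
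needs no overlap hypothesis, but requires the graph of first letters to be a
forest in order to give left cancellativity.

Here we extend both of Kambites' theorems as far along the scale $C(m)$ as they
can go. Section~\ref{sec_prelim} fixes terminology. In Section~\ref{sec_iso}
we give an algorithm which compares an \textit{arbitrary} finite semigroup
presentation with a $C(3)$ presentation, and another which decides whether an
arbitrary finitely presented semigroup admits a $C(m)$ presentation, for any
$m \geq 3$. Both problems become undecidable at $C(2)$. This leads to a
complete classification of the pairs $(i,j)$ for which isomorphism between
$C(i)$ and $C(j)$ monoids is decidable (Theorem~\ref{thm_range}).

In Section~\ref{sec_canc} we prove the criterion for left cancellativity under
a hypothesis which we call \textit{left $C(3)$} (Theorem~\ref{thm_canc}). It
is strictly weaker than $C(3)$, allows repeated relation words, and is not
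accompanied by any assumption on last letters. In Section~\ref{sec_groups} we
show that every cancellative $C(m)$ monoid with $m \geq 3$ embeds in a
$C(m+1)$--$T(4)$ group (Theorem~\ref{thm_embed}). This removes the restriction
on repeated words from Guba's theorem, and gives a hyperbolic group as soon as
$m \geq 4$, which is best possible. Finally, Section~\ref{sec_undec} shows that
for $C(2)$ presentations there is no effective criterion of any kind for
cancellativity or for embeddability
(Theorems~\ref{thm_undeccanc} and~\ref{thm_undecembed}).

\section{Small Overlap Presentations}\label{sec_prelim}

All presentations in this paper are finite. For a monoid presentation
$\presar$ we write $\equiv_\scrR$, or $\equiv$, for the congruence on
$\scrA^*$ generated by $\scrR$, and we refer to its classes simply as
\textit{classes}. The empty word is $\epsilon$. The sides of the relations are
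the \textit{relation words}, and a relation is \textit{trivial} if its sides
are equal. The \textit{equivalence closure} of $\scrR$ is the equivalence
relation which it generates on the set of relation words. Words related by the
equivalence closure are \textit{complements}, and \textit{proper complements}
if they are distinct.

A \textit{piece} is a word which is empty, or occurs in two distinct relation
words, or occurs at two positions in one relation word. A presentation is
$C(m)$ if no relation word is a product of fewer than $m$ pieces, and
\textit{strongly} $C(m)$ if in addition no relation word is repeated. A
$C(m)$ \textit{monoid} is one with a $C(m)$ presentation. These are the
conventions of \cite{K}. The condition $C(0)$ is vacuous. The condition $C(1)$
says that no relation word is empty, so $C(1)$ presentations are just
semigroup presentations, with an identity adjoined to the semigroup. The
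condition $C(2)$ says, in addition, that no relation word is a proper factor of
another. This has the following immediate consequence.

\begin{proposition}[{\cite[Propositions~3.1 and~3.2]{K}}]\label{prop_c2}
In a $C(2)$ presentation, the class of a relation word is the set of its
complements, and every proper factor of a relation word is alone in its class.
\end{proposition}

We call a presentation \textit{left $C(3)$} if it is $C(2)$ and no relation
word has the form $pq$, where $p$ is a non-empty piece and $q$ is a prefix of a
relation word. Such a word $q$ would itself be a piece, so $C(3)$ implies left
$C(3)$. A $C(1)$ presentation is \textit{left separated} if proper complements
always begin with different letters. The terms \textit{right $C(3)$} and
\textit{right separated} are defined dually, and \textit{separated} means both
left and right separated.

Following \cite{MMS}, we call a presentation \textit{graded} if all its classes
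are finite. The class of a word can then be listed by applying relations until
no new words appear, so the word problem is uniformly solvable for graded
presentations.

\begin{theorem}[{Remmers \cite[Corollary~4.14]{Remmers71}}]\label{thm_remmers}
Every $C(3)$ presentation is graded.
\end{theorem}

\section{Atomic Presentations and Isomorphisms}\label{sec_iso}

We call a presentation \textit{atomic} if it has no trivial relations and all
its relation words have length at least $2$. The three lemmas below adapt the
treatment of generator-minimal presentations in \cite[Section~3]{K}. The
difference is that the presentation we start from need only be $C(1)$.

\begin{lemma}\label{lem_atomic}
Two atomic presentations define isomorphic monoids if and only if some
bijection between their alphabets carries one congruence to the other.
\end{lemma}
\begin{proof}
In an atomic presentation, $\epsilon$ and the letters are alone in their
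classes. The letters therefore represent distinct elements, and these are
exactly the non-identity elements which are not products of two non-identity
elements. Any isomorphism thus restricts to a bijection of the alphabets, which
must carry one congruence to the other. The converse is clear.
\end{proof}

\begin{lemma}\label{lem_elim}
There is an algorithm which, given a $C(1)$ presentation of a monoid $M$,
either returns an atomic presentation of $M$ or correctly reports that $M$ has
no graded presentation. A graded input gives a graded output. If the input is
$C(m)$ with $m \geq 2$, then the algorithm returns an atomic $C(m)$
presentation in polynomial time.
\end{lemma}
\begin{proof}
Delete all trivial relations. If the presentation is not now atomic, choose a
relation whose sides are a letter $a$ and a word $w \neq a$. If $a$ does not
occur in $w$, substitute $w$ for $a$ in all the relations, remove $a$ from the
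alphabet, and start again. This preserves the monoid and the condition $C(1)$,
and each new class is a subset of an old one. The process stops because the
alphabet shrinks.

If $a$ does occur in $w$, then $a \equiv xay$ with $xy \neq \epsilon$. By
$C(1)$, at least one of $x$ and $y$ represents a non-identity element. In any
presentation of $M$, choose words $a',x',y'$ for the elements represented by
$a,x,y$. The words $(x')^n a' (y')^n$ are distinct and all equivalent, so that
presentation is not graded.

If the presentation is $C(m)$ with $m \geq 2$, then the relation word $a$
occurs in no other relation word. The second case cannot arise, and
substitution merely replaces the relation word $a$ by the relation word $w$.
The set of relation words only decreases, which gives the last assertion.
\end{proof}

\begin{lemma}\label{lem_include}
Suppose that $\presar$ and $\presas$ have the same congruence and that $\presas$
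is $C(2)$. Then every non-trivial relation of $\scrS$ lies in the equivalence
closure of $\scrR$.
\end{lemma}
\begin{proof}
Let $(u,v) \in \scrS$ be non-trivial, and take a derivation from $u$ to $v$
using non-trivial relations of $\scrR$. By Proposition~\ref{prop_c2}, every
word in the derivation is a relation word of $\scrS$, and its proper factors
are alone in their classes. Each step therefore replaces the whole word.
\end{proof}

\begin{theorem}\label{thm_decide}
There are algorithms which, given a $C(1)$ presentation of a monoid $M$,
\begin{itemize}
\item[(1)] decide whether $M$ is isomorphic to the monoid defined by a given
$C(3)$ presentation, or more generally by a given graded $C(1)$ presentation;
\item[(2)] decide, for a given $m \geq 3$, whether $M$ admits a $C(m)$
presentation, and find one if it does.
\end{itemize}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem_elim}. If $M$ has no graded presentation, then by
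Theorem~\ref{thm_remmers} both answers are negative. Otherwise we obtain an
atomic presentation $\presar$ of $M$.

For (1), make the second presentation atomic as well; it remains graded. By
Lemma~\ref{lem_atomic} it is enough to decide, for each way of identifying the
two alphabets, whether $\equiv_\scrR$ equals the second congruence
$\equiv_\scrS$. First test whether all relations of $\scrR$ hold modulo
$\scrS$. If not, the congruences differ. If so, then $\equiv_\scrR$ is
contained in $\equiv_\scrS$. Hence $\presar$ is graded too, and we can test
whether all relations of $\scrS$ hold modulo $\scrR$.

For (2), suppose that $M$ has a $C(m)$ presentation. By
Lemmas~\ref{lem_elim} and~\ref{lem_atomic}, it has an atomic one of the form
$\presas$ with the same congruence as $\presar$. By Lemma~\ref{lem_include},
$\scrS$ is a subset of the equivalence closure of $\scrR$. We therefore run
through the finitely many subsets $\scrS$ of this closure which satisfy $C(m)$,
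and use Theorem~\ref{thm_remmers} to test whether the relations of $\scrR$
hold modulo $\scrS$.
\end{proof}

For monoid presentations in general, the problem in (2) is undecidable
\cite[Corollary~3.12]{K}. The only obstacle is that of knowing which generators
represent the identity. If these are supplied, for instance by a solution to
the word problem, we can delete them and then discard trivial relations. Either
the result is $C(1)$ and Theorem~\ref{thm_decide} applies, or the identity is a
product of non-identity elements and the monoid has no graded presentation.

To see that $C(3)$ cannot be replaced by $C(2)$, we use a particular $C(2)$
presentation with unsolvable word problem. It will also show how much weaker
left $C(3)$ is than $C(3)$.

By the theorem of Markov and Post (see \cite{Book93}), there is a $C(1)$
presentation $\langle \scrB \mid (u_1,v_1), \dots, (u_k,v_k) \rangle$ of a
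monoid $K$ with unsolvable word problem. We may assume that neither of $u_i$
and $v_i$ is a prefix of the other, by replacing each relation $(u,v)$ with
$(u,z)$ and $(v,z)$ for a new letter $z$. Put $\scrB' = \scrB \cup \{\#\}$. Let
$\mathcal{P}$ have generators $b$, $p_i$ and $c_{b,i}$, for $b \in \scrB'$ and
$0 \leq i \leq k$, and relations
$$(p_0 b, \ c_{b,i} p_i) \quad (b \in \scrB', \ 0 \leq i \leq k), \qquad
(p_i u_i, \ p_i v_i) \quad (1 \leq i \leq k).$$

\begin{proposition}\label{prop_wp}
The presentation $\mathcal{P}$ is atomic and left $C(3)$. For
$u,v \in \scrB^*$, we have $p_0 \# u \equiv p_0 \# v$ if and only if $u$ and
$v$ are equal in $K$.
\end{proposition}
\begin{proof}
By inspection, $\mathcal{P}$ is atomic and $C(2)$. The only way for a non-empty
proper suffix of a relation word to be a prefix of a relation word is as the
suffix $p_i$ of $c_{b,i}p_i$. Since $c_{b,i}$ is not a piece, $\mathcal{P}$ is
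left $C(3)$.

For every $x \in \scrB^*$ and every $i$, relations of the first kind give
$p_0 \# x \equiv \gamma p_i$ for some word $\gamma$. Hence
$$p_0 \# x u_i y \equiv \gamma p_i u_i y \equiv \gamma p_i v_i y
\equiv p_0 \# x v_i y$$
for all $y \in \scrB^*$, which proves one implication. For the other, there is a
morphism to $K$ which sends $b$ and $c_{b,i}$ to $b$ for $b \in \scrB$, and
sends all other generators to the identity.
\end{proof}

\begin{theorem}\label{thm_undeciso}
It is undecidable whether a given $C(1)$ presentation defines the same monoid
as $\mathcal{P}$, up to isomorphism. It is also undecidable whether it defines
a $C(2)$ monoid.
\end{theorem}
\begin{proof}
Given distinct $u,v \in \scrB^+$, put $U = p_0 \# u$ and $V = p_0 \# v$, and let
$\mathcal{P}'$ be $\mathcal{P}$ with the additional relation $(U,V)$. If $u$ and
$v$ are equal in $K$, then $\mathcal{P}'$ and $\mathcal{P}$ define the same
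monoid. It remains to show that if $\mathcal{P}'$ defines a $C(2)$ monoid, then
$u$ and $v$ are equal in $K$.

In that case Lemmas~\ref{lem_atomic}--\ref{lem_include} give a $C(2)$ subset
$\scrS$ of the equivalence closure of $\mathcal{P}'$ which generates the
congruence of $\mathcal{P}'$. Both $U$ and $V$ have the proper factor $p_0\#$,
which is not alone in its class. By Proposition~\ref{prop_c2}, they are not
relation words of $\scrS$ or of $\mathcal{P}$. So $\scrS$ lies in the
equivalence closure of $\mathcal{P}$. Thus $U \equiv V$ already in
$\mathcal{P}$, and Proposition~\ref{prop_wp} applies.
\end{proof}

We can now state the full result on the isomorphism problem.

\begin{theorem}\label{thm_range}
Let $0 \leq i \leq j$. The problem of deciding whether a given $C(i)$
presentation and a given $C(j)$ presentation define isomorphic monoids is
\begin{itemize}
\item[(1)] undecidable if $i = 0$, or if $i=1$ and $j \leq 2$;
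\item[(2)] decidable if $i = 1$ and $j \geq 3$;
\item[(3)] polynomial-time equivalent to graph isomorphism if $i \geq 2$.
\end{itemize}
\end{theorem}
\begin{proof}
The empty presentation is $C(j)$ for every $j$, and triviality of a finitely
presented monoid is undecidable \cite[Corollary~7.3.8]{Book93}. This settles
the case $i=0$. The rest of (1) follows from Theorem~\ref{thm_undeciso}, and
(2) from Theorem~\ref{thm_decide}.

For (3), make both presentations atomic in polynomial time. By
Lemmas~\ref{lem_atomic} and~\ref{lem_include}, the monoids are isomorphic
exactly when a bijection of the alphabets matches up the classes of
complements. Encode each presentation as a directed graph with vertices of
three colours: one vertex for each letter, one for each class of complements,
and one for each position in each relation word. Draw edges from each position
to the letter which occupies it and to the next position, if there is one, and
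from the first position of each word to its class. The required bijection
exists exactly when these coloured graphs are isomorphic, and isomorphism of
coloured directed graphs reduces to graph isomorphism.

Conversely, given a simple graph, take as generators its vertices together
with a letter $x_{e,v}$ for each edge $e$ and each end $v$ of $e$. For every
edge $e = \{v,w\}$ impose the relation $(x_{e,v}v, \ x_{e,w}w)$. No $x_{e,v}$ is
a piece, so this atomic presentation is $C(m)$ for all $m$. A bijection which
matches up the classes of complements in two such presentations preserves the
set of first letters of relation words. It therefore takes vertices to vertices
and induces an isomorphism of the graphs. Every graph isomorphism arises in
this way.
\end{proof}

\section{Cancellativity}\label{sec_canc}

The proof in \cite{K} of the criterion for left cancellativity rests on a case
analysis of equivalent words which is specific to $C(4)$. We replace it by a
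description of the class of $aw$ in terms of the class of $w$.

Fix a left $C(3)$ presentation. A \textit{cascade} of length $k \geq 0$ is a
sequence of $k$ rewriting steps, the $j$th of which replaces an occurrence of a
relation word $R_j$ by a proper complement $S_j$, subject to two conditions.
The occurrence of $R_1$ is a prefix of the starting word. For $j<k$, the
occurrence of $R_{j+1}$ begins inside the word $S_j$ which has just been
written, but not at its first letter.

By $C(2)$, the word $R_{j+1}$ must extend beyond the end of $S_j$. So for $j<k$
we have
$$S_j = s_j t_j \quad \text{and} \quad R_{j+1} = t_j r_{j+1}$$
with $s_j$, $t_j$ and $r_{j+1}$ non-empty. If $k \geq 1$, write $R_1 = a r_1$
with $a$ a letter, and put $s_k = S_k$. The cascade then transforms
\begin{equation}\label{eq_cascade}
a r_1 r_2 \cdots r_k w' \quad \text{into} \quad s_1 s_2 \cdots s_k w'
\end{equation}
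for some word $w'$. \textit{None of the words $s_j$ is a piece}: for $j<k$ this
follows from left $C(3)$, and for $j=k$ from $C(2)$.

\begin{lemma}\label{lem_cascade}
Suppose that the presentation is left $C(3)$ and left separated. Let $a$ be a
letter and $w$ a word. Then every word equivalent to $aw$ is obtained by a
cascade from a word $aw_0$ with $w_0 \equiv w$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of words so obtained. It contains $aw$, so it suffices
to show that $\Omega$ is closed under replacing an occurrence of a relation
word $U$ by a proper complement $V$. Let $z$ arise from $aw_0$ by a cascade of
length $k$. If $k=0$, then the replacement either takes place within $w_0$ or
is a cascade of length $1$. Otherwise $z = s_1 \cdots s_k w'$ as in
\eqref{eq_cascade}, and we consider where the occurrence of $U$ begins.

If it begins in $w'$, we can make the replacement in
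$w_0 = r_1 \cdots r_k w'$ first, and then perform the same cascade. If it begins
in $s_k = S_k$ after the first letter, the replacement extends the cascade by
one step.

Suppose it begins in $s_j$ after the first letter, where $j<k$. By $C(2)$ it
does not lie within $s_j$. Hence $U = xy$, where $x$ is a non-empty proper
suffix of $s_j$ and $y$ is a non-empty prefix of $s_{j+1} \cdots s_k w'$. The
word $x$ is a piece, since it occurs at the start of $U$ and at a later
position of $S_j$. By left $C(3)$, therefore, $y$ is not a prefix of $S_{j+1}$.
It follows that $s_{j+1}$ is a prefix of $y$. But then $s_{j+1}$ occurs at the
start of $S_{j+1}$ and at a later position of $U$, so it is a piece. This is a
contradiction.

Finally, suppose it begins at the first letter of some $s_j$. The shorter of
$U$ and $s_j$ is a common prefix of $U$ and $S_j$ and is not a piece, so
$U = S_j$. If $j<k$, then the letter following $s_j$ in $z$ is the first letter
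of $t_j$, and hence of $R_{j+1}$. It is also the first letter of $s_{j+1}$, and
hence of $S_{j+1}$. This is impossible in a left separated presentation. So
$j=k$, and $V$ is a complement of $R_k$. If $V = R_k$, the replacement undoes
the last step of the cascade. Otherwise the new word is obtained by using $V$
in place of $S_k$ at the last step. In both cases it lies in $\Omega$.
\end{proof}

\begin{theorem}\label{thm_canc}
The monoid defined by a left $C(3)$ presentation is left cancellative if and
only if the presentation is left separated. When this holds, the presentation
is graded.
\end{theorem}
\begin{proof}
If $ar$ and $as$ are proper complements, with $a$ a letter, then
$ar \equiv as$ while $r \not\equiv s$ by Proposition~\ref{prop_c2}. So the
condition is necessary.

Suppose that the presentation is left separated and that $aw \equiv av$ for a
letter $a$. A cascade of positive length changes the first letter of a word,
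because $R_1$ and $S_1$ begin differently. By Lemma~\ref{lem_cascade}, then,
$av = aw_0$ for some $w_0 \equiv w$, that is, $v \equiv w$. Thus every generator
is left cancellable, and so is every element.

By \eqref{eq_cascade}, a cascade from $aw_0$ has length at most $|w_0|+1$, so
there are only finitely many such cascades. Hence the class of $aw$ is finite
if that of $w$ is. Since $\epsilon$ is alone in its class, all classes are
finite.
\end{proof}

\begin{corollary}\label{cor_canc}
The monoid defined by a $C(3)$ presentation is left cancellative, right
cancellative or cancellative exactly when the presentation is, respectively,
left separated, right separated or separated. Each of these properties can be
decided in polynomial time.
\end{corollary}

Left cancellativity is thus decidable throughout the class of left $C(3)$
presentations, although by Proposition~\ref{prop_wp} this class contains a
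presentation with unsolvable word problem. Its left cancellative members do
have solvable word problem, and Theorem~\ref{thm_decide}(1) applies to them.

\section{Embeddings in Groups}\label{sec_groups}

We use the terminology of \cite[Chapter~V]{Lyndon77} for groups. A
\textit{group piece} is a non-empty common prefix of two distinct cyclic
conjugates of relators or their inverses. The condition $C(p)$ says that no such
conjugate is a product of fewer than $p$ group pieces. The condition $T(4)$
says that if $\rho_1,\rho_2,\rho_3$ are such conjugates, no two cyclically
consecutive ones being mutually inverse, then at least one of $\rho_1\rho_2$,
$\rho_2\rho_3$ and $\rho_3\rho_1$ is freely reduced. We shall quote three facts
about a group with a finite $C(4)$--$T(4)$ presentation. It is biautomatic
\cite{GS90,Weiss10}; it is torsion-free if no relator is a proper power
\cite{Huebschmann79}; and it is hyperbolic if the presentation also satisfies
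$C(5)$ \cite{GS90}.

Fix a separated $C(m)$ presentation $\presar$ of a monoid $M$, with $m \geq 3$.
The small cancellation properties of the obvious relators $uv^{-1}$, for
$(u,v) \in \scrR$, are studied in \cite{Kashintsev92,Shideler}. These relators
behave badly when relation words are repeated, and we use different ones.
Introduce a new letter $s_C$ for each class $C$ of complements, and let $G$ be
the group with presentation
\begin{equation}\label{eq_group}
\langle \scrA \cup \{ s_C \} \mid R s_C \ \text{ for all classes } C
\text{ and all } R \in C \rangle.
\end{equation}
Eliminating the letters $s_C$ shows that $G$ is the group presented by $\presar$.

\begin{lemma}\label{lem_c4t4}
Every group piece of \eqref{eq_group} is of the form $s_C^{\pm 1}$, or
$p^{\pm 1}$ for a piece $p$ of $\presar$. The presentation \eqref{eq_group}
satisfies $C(m+1)$ and $T(4)$, and no relator is a proper power.
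\end{lemma}
\begin{proof}
The relators are positive words. Up to inversion, a group piece $p$ is therefore
a common prefix of two distinct cyclic conjugates of relators. Suppose that $p$
contains $s_C$ and has length at least $2$. Then it contains $xs_C$ or $s_Cx$
with $x \in \scrA$. Since $\presar$ is separated, this determines the word
$R \in C$. The position of $s_C$ in $p$ then determines the conjugate of
$Rs_C$, which is a contradiction. If $p$ contains no letter $s_C$, the two
conjugates give two different occurrences of $p$ in relation words, so $p$ is a
piece.

In a factorisation of a conjugate of $Rs_C$ into group pieces, $s_C$ must thus
be a factor on its own, and the remaining factors express $R$ as a product of
pieces. This proves $C(m+1)$. Among any three conjugates of relators or their
inverses, two are both positive or both negative, and the product of these two
in either order is reduced. This proves $T(4)$. Finally, $s_C$ occurs just once
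in $Rs_C$.
\end{proof}

\begin{lemma}\label{lem_diagram}
If $u,v \in \scrA^*$ and $uv^{-1}$ is the boundary label of a reduced van Kampen
diagram $\Delta$ over \eqref{eq_group}, then $u \equiv v$.
\end{lemma}
\begin{proof}
We use induction on the number of edges. The claim is clear if $\Delta$ is a
point or a single edge without faces. Suppose that the boundary cycle passes
twice through some vertex. Then $\Delta$ splits there into two smaller reduced
diagrams. Up to interchanging $u$ and $v$, their labels are either
$u_1v_1^{-1}$ and $u_2v_2^{-1}$, where $u=u_1u_2$ and $v=v_1v_2$, or else $w$
and $u_1u_2v^{-1}$, where $u = u_1wu_2$. In both cases induction gives
$u \equiv v$.

We may therefore assume that $\Delta$ is a disc. Orient each edge so that its
label is a positive letter. Every face is then bounded by a directed cycle, so
of the two edges at any corner of a face, one is incoming and the other
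outgoing. Consequently all vertices have even degree, except for boundary
vertices at which the label $uv^{-1}$, read cyclically, changes sign. There are
at most two of these, and they have degree at least $3$.

Each face has exactly one edge labelled by a letter $s_C$, and this edge is
interior. In particular some vertex has degree greater than $2$. Suppress the
vertices of degree $2$, and call the resulting edges \textit{arcs}. If there
are now $V$ vertices, $E$ arcs and $F$ faces, then $2E \geq 4V-2$ and
$V-E+F=1$. Hence $2E \leq 4F-2$. Let $i(f)$ and $b(f)$ be the numbers of
interior and boundary arcs in the boundary cycle of a face $f$. Then
$$\sum_f \bigl( i(f) + 2b(f) \bigr) = 2E < 4F,$$
so some face $f$ satisfies $i(f)+2b(f) \leq 3$.

As $\Delta$ is reduced, interior arcs are labelled by group pieces. So $b(f)=0$
would force $i(f) \geq 4$, by Lemma~\ref{lem_c4t4}. Therefore $b(f)=1$ and
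$i(f) \leq 1$. Let $Rs_C$ be the relator of $f$. By Lemma~\ref{lem_c4t4} the edge
labelled $s_C$ is an interior arc on its own. The other arc of $f$ is thus a
directed path labelled $R$ in the boundary of $\Delta$. Across the edge labelled
$s_C$ lies a second face $f'$, with relator $R's_C$ for some $R' \in C$.
Remove $f$ with the interior of its boundary arc, and then $f'$ with the interior
of the edge labelled $s_C$. This leaves a smaller reduced diagram, in whose
boundary label $R$ has been replaced by $R'$.

If $u$ and $v$ are non-empty, the directed path labelled $R$ lies within the
path labelled $u$ or that labelled $v$. Since $R \equiv R'$, induction gives
$u \equiv v$. If one of them is empty, move the base point to the start of the
path labelled $R$. Induction then shows that a non-empty word is equivalent to
$\epsilon$, contrary to $C(1)$. So this last case does not occur.
\end{proof}

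\begin{theorem}\label{thm_embed}
Let $M$ be given by a $C(m)$ presentation with $m \geq 3$. The following are
equivalent:
\begin{itemize}
\item[(1)] the presentation is separated;
\item[(2)] $M$ is cancellative;
\item[(3)] $M$ embeds in a group;
\item[(4)] $M$ embeds in a torsion-free biautomatic group with a finite
$C(m+1)$--$T(4)$ presentation.
\end{itemize}
If $m \geq 4$, then the group in (4) is hyperbolic.
\end{theorem}
\begin{proof}
Clearly (4) implies (3) and (3) implies (2), while (2) implies (1) by
Corollary~\ref{cor_canc}. Assume (1), and let $u,v \in \scrA^*$ be equal in $G$.
Write $u = u'z$ and $v = v'z$ with $z$ as long as possible. By van Kampen's
lemma, the freely reduced word $u'(v')^{-1}$ labels a reduced diagram. So
$u' \equiv v'$ by Lemma~\ref{lem_diagram}, and hence $u \equiv v$. Thus $M$
embeds in $G$. The properties of $G$ follow from Lemma~\ref{lem_c4t4} and the
facts quoted above.
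\end{proof}

The last assertion fails for $m=3$. The presentation
$\langle x,y,z \mid (xyz,zyx) \rangle$ is separated and $C(3)$, and the elements
$xy$ and $zy$ commute. Counting the letters $x$ and $z$ shows that they generate
a free commutative monoid of rank $2$. Any group containing this monoid contains
$\mathbb{Z}^2$, and so is not hyperbolic.

\section{Undecidability for $C(2)$ Presentations}\label{sec_undec}

Cancellativity is known to be undecidable for finitely presented monoids in
general \cite{NOD89}. We show that it remains so for separated, strongly $C(2)$
presentations with length-preserving relations. As in Cain's work on automatic
semigroups \cite{Cain06}, we reduce from the modified Post correspondence
problem. An instance consists of non-empty words
$u_1, \dots, u_n, v_1, \dots, v_n$ over an alphabet $Y$. A \textit{solution} is
a possibly empty sequence $i_1, \dots, i_l$ with
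$$u_1 u_{i_1} \cdots u_{i_l} = v_1 v_{i_1} \cdots v_{i_l}.$$
It is undecidable whether a solution exists \cite[Section~8.5]{HU79}.

Given an instance, put $X = \{x_1, \dots, x_n\}$ and call the members of the
disjoint union $X \cup Y$ \textit{tape letters}. We also use \textit{$q$-heads}
$q,q_i,q_i'$ and \textit{$r$-heads} $r,r_i,r_i'$, for $1 \leq i \leq n$, and
\textit{markers} $a,b,c,d,e,f$. Let $M$ be the monoid with all these generators
and the following relations, where $x \in X$, $y \in Y$ and $1 \leq i \leq n$:
\begin{gather}
xy = yx; \tag{A} \\
\begin{aligned}
q x_i &= x_i q_i, & q_i u_i &= u_i q_i', & q_i' x_i &= x_i q, \\
r x_i &= x_i r_i, & r_i v_i &= v_i r_i', & r_i' x_i &= x_i r;
\end{aligned} \tag{B} \\
qre = rqf; \tag{C} \\
a q_1 r_1 = bcd, \qquad a r_1 q_1 = bdc. \tag{D}
\end{gather}
By inspection, this presentation is separated, strongly $C(2)$ and
length-preserving. Let $N$ be the monoid obtained by omitting (D), and $N'$
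that obtained by omitting (C), keeping all generators in both cases.

Modulo (A), each word has a unique expression
$$t_0 z_1 t_1 \cdots z_k t_k,$$
where the $z_j$ are heads or markers and the $t_j$ lie in $T = X^* \times Y^*$.
These expressions form a cancellative monoid, the free product of $T$ with a
free monoid. We perform rewriting on them.

\begin{lemma}\label{lem_N}
The monoid $N$ is left cancellative, and $N'$ is right cancellative.
\end{lemma}
\begin{proof}
For $N$, read (B) and (C) as rules from left to right. Say that a rule is
applied \textit{at $j$} if the first head of its left-hand side is $z_j$.
Rewriting terminates, because (B) moves a head to the right across tape letters
and (C) removes an $e$ without such a move.

At most one rule applies at each $j$. A rule (B) at $j$ changes $z_j$ and
transfers a left factor of $t_j$ to the right-hand end of $t_{j-1}$, so two such
rules at different places commute. If (C) applies at $j$, then
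$t_j = t_{j+1} = 1$ and no rule applies at $j+1$ or $j+2$. Rules at the other
places leave this occurrence of $qre$ untouched, and commute with (C) at $j$.
Hence the system is confluent, and each element of $N$ has a unique irreducible
expression.

Let $w$ be irreducible and $g$ a generator. We show that $w$ can be recovered
from $g$ and the irreducible form of $gw$. If $g$ is a tape letter or a marker,
then $gw$ is already irreducible. If $g$ is a head, apply rules (B) at $1$ for as
long as possible, and then (C) at $1$ if it applies. The result is irreducible.
The rule (C) was used exactly if $g$ is a $q$-head and the first non-tape letter
of the result is an $r$-head. In that case we recover $w$ by replacing the first
$rqf$ with $re$. Otherwise we recover it by deleting the first head. So $N$ is
left cancellative.

For $N'$, read (B) from right to left and (D) from left to right, and locate each
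rule at the last head of its left-hand side. Heads now move to the left, and (D)
removes an $a$, so rewriting terminates. Again at most one rule applies at each
place. If (D) applies at $j$, then $t_{j-2} = t_{j-1} = 1$ and no rule applies
at $j-1$ or $j-2$. Confluence follows as before.

If $w$ is irreducible, then so is $wg$ for a tape letter or marker $g$. For a
head $g$, the irreducible form of $wg$ is reached by moving the new head to the
left and then possibly applying (D) once. If the last non-tape letter of the
result is a head, we recover $w$ by deleting it. Otherwise we recover $w$ by
replacing the last three non-tape letters, $bcd$ or $bdc$, with $aq_1$ or $ar_1$
respectively.
\end{proof}

\begin{lemma}\label{lem_pcp}
If $q_1r_1w_1 = r_1q_1w_2$ in $N$ for some words $w_1$ and $w_2$, then the
instance has a solution.
\end{lemma}
\begin{proof}
In the irreducible form of $r_1q_1w_2$, the letter $z_1$ is an $r$-head. A
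reduction of $q_1r_1w_1$ to this form must therefore apply (C) at $1$. Until this
first happens, $z_1$ and $z_2$ change only through rules (B). When it happens we
have $z_1=q$, $z_2=r$ and $t_1=1$. Since $t_1=1$ also at the start, the two heads
have crossed the same element of $T$. By (B), the elements crossed have the forms
$$(x_1x_{i_1}^2 \cdots x_{i_l}^2, \ u_1u_{i_1} \cdots u_{i_l})
\quad \text{and} \quad
(x_1x_{j_1}^2 \cdots x_{j_h}^2, \ v_1v_{j_1} \cdots v_{j_h}).$$
The first components show that the two sequences of indices coincide, and the
second components show that this sequence is a solution.
\end{proof}

\begin{theorem}\label{thm_undeccanc}
Left cancellativity, right cancellativity and cancellativity are each
undecidable for monoids given by separated, strongly $C(2)$ presentations with
length-preserving relations.
\end{theorem}
\begin{proof}
We show that $M$ is always right cancellative, and is left cancellative exactly
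when the instance has no solution. The assertion about right cancellativity
then follows by reversing all words.

The markers $e$ and $f$ occur in relations only as the last letters of the sides
of (C). If we cut a word after each $e$ or $f$, relations therefore act
independently on the resulting blocks. To cancel a generator $g$ on the right,
it suffices to treat an equation $wg=w'g$ in which $w$ and $w'$ contain neither
marker.

Choose a derivation from $wg$ to $w'g$ using (C) as few times as possible. Each
use changes the last letter, so their number is even. Of two consecutive uses,
the first produces a word $w_1\sigma$ and the second is applied to a word
$w_2\sigma$, where $\sigma$ is the same side of (C) and $w_1\sigma=w_2\sigma$ in
$N'$. By Lemma~\ref{lem_N} we have $w_1=w_2$ in $N'$, so both uses can be
omitted. Thus (C) is not used at all, and Lemma~\ref{lem_N} gives $w=w'$ in $N'$
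and hence in $M$.

Suppose that there is no solution. Cutting words before each $a$ or $b$, we need
only consider an equation $gw=gw'$ in which $w$ and $w'$ contain neither of these
markers. Choose a derivation using (D) as few times as possible; again the number
of uses is even. Of two consecutive uses, the first produces $g'\sigma w_1$ and
the second is applied to $g'\sigma'w_2$. Here $g' \in \{a,b\}$, the words
$g'\sigma$ and $g'\sigma'$ are sides of relations (D), and
$\sigma w_1 = \sigma' w_2$ in $N$.

We claim that $\sigma = \sigma'$. If $g'=a$, this follows from
Lemma~\ref{lem_pcp}. If $g'=b$, it holds because no relation word begins with $c$
or $d$. So $w_1=w_2$ in $N$ by Lemma~\ref{lem_N}, and both uses can be omitted.
Thus (D) is not used at all, and $w=w'$ in $N$ and hence in $M$.

Finally, suppose that $i_1, \dots, i_l$ is a solution, and put
$$t = (x_1x_{i_1}^2 \cdots x_{i_l}^2, \ u_1u_{i_1} \cdots u_{i_l}) \in T.$$
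Then $q_1t = tq$ and $r_1t = tr$ in $M$, so
$$bcdte = aq_1r_1te = atqre = atrqf = ar_1q_1tf = bdctf.$$
But $cdte \neq dctf$, since no relation word begins with $c$. So $M$ is not left
cancellative.
\end{proof}

Our last result shows that Theorem~\ref{thm_embed} needs the full condition
$C(3)$, even though the one-sided conditions suffice for cancellativity. The
argument is that of Evans \cite{Evans53}, in the form used for partial Latin
squares by Hirsch and Jackson \cite{HJ12}.

\begin{theorem}\label{thm_undecembed}
Embeddability in a group is undecidable for monoids given by separated
presentations which are both left $C(3)$ and right $C(3)$. In particular, it is
undecidable for cancellative monoids given by $C(2)$ presentations.
\end{theorem}
\begin{proof}
For a finite set $D$ and an equivalence relation $\sim$ on $D \times D$, let
$L(D,\sim)$ have generators $x_d$ and $y_d$ for $d \in D$, and relations
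$x_dy_e=x_{d'}y_{e'}$ whenever $(d,e) \sim (d',e')$. This presentation is left
and right $C(3)$. By Theorem~\ref{thm_canc} and its dual, the monoid is
cancellative if the presentation is separated, and otherwise it does not embed in
a group. So it suffices to prove that embeddability of $L(D,\sim)$ is
undecidable.

Suppose first that $D$ is a subset of a group $H$, and that $\sim$ is equality of
products. Map $L(D,\sim)$ to the free product of $H$ with the free group on $s$
and $t$, by $x_d \mapsto sd$ and $y_d \mapsto dt$. By the normal form theorem for
free products, the image of a word determines its pattern of $x$'s and $y$'s, the
product $de$ for each factor $x_dy_e$, and the subscript of every letter outside
these factors. Hence the map is injective.

Now let $H$ be a finitely presented group with unsolvable word problem
\cite[Chapter~IV]{Lyndon77}, presented as a monoid by finitely many relations of
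the form $\rho = 1$. Given a word $w$, let $W$ consist of the generators and all
factors of $w$ and of the words $\rho$, including $\epsilon$. Consider the
finitely many pairs consisting of a quotient map $\pi : W \to D$ and an
equivalence relation $\sim$ on $D \times D$ such that, writing $1$ for
$\pi(\epsilon)$,
\begin{itemize}
\item $\pi(w) \neq 1$, and $\pi(\rho)=1$ for each $\rho$;
\item $(\pi(u),\pi(v)) \sim (\pi(uv),1)$ whenever $u,v,uv \in W$.
\end{itemize}
We claim that $w \neq 1$ in $H$ exactly when $L(D,\sim)$ embeds in a group for
one of these pairs. This will complete the proof.

If $w \neq 1$, take $D$ to be the image of $W$ in $H$ and apply the previous
observation. Conversely, suppose that $L(D,\sim)$ lies in a group, and for
$u \in W$ put $g_u = x_1^{-1}x_{\pi(u)}$. Since
$(1,\pi(u)) \sim (\pi(u),1)$, we also have $g_u = y_{\pi(u)}y_1^{-1}$. Whenever
$u,v,uv \in W$, it follows that
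$$g_ug_v = x_1^{-1}x_{\pi(u)}y_{\pi(v)}y_1^{-1} = x_1^{-1}x_{\pi(uv)} = g_{uv}.$$
As $g_\rho=1$ for each $\rho$, sending each generator $h$ to $g_h$ defines a
morphism from $H$ which takes $w$ to $g_w$. The letters $x_{\pi(w)}$ and $x_1$ are
distinct in $L(D,\sim)$, so $g_w \neq 1$. Hence $w \neq 1$ in $H$.
\end{proof}

\end{document}
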